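\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\ES}{\emptyset}
\newcommand{\ltt}{\le_{\mathrm{tt}}}
\newcommand{\ett}{\equiv_{\mathrm{tt}}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\n}{\medskip\noindent}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{df}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Superhighness, minimal degrees, and the size of jump traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly the orders $h$ for which a superhigh set can be $h$-jump traceable. They include every order with $h(n)-\log_2 n\to\infty$, and no order with $h(n)\le\log_2 n+O(1)$. Whenever such a set exists, it can be chosen of minimal Turing degree. This answers a question of Kjos-Hanssen and Nies. In fact its jump can be placed in any truth-table degree above that of $\ES'$. For all other orders $h$, every $h$-jump traceable set is low.
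\end{abstract}

\maketitle

\section{Introduction}

The jump $B'$ of a set $B$ gives one measure of how close $B$ comes to the halting problem $\ES'$. Following Mohrherr \cite{M86}, one calls $B$ \emph{superhigh} if
\[\ES''\ltt B'.\]
Jump traceability, by contrast, expresses that $B$ is weak as an oracle: the result of each computation from $B$ lies on a short list that can be enumerated without $B$. Kjos-Hanssen and Nies \cite[Theorem 2.1]{KN} showed that one set can have both properties. Their list for the $n$-th value of the jump has up to $4^n$ entries. They asked whether superhighness is also compatible with minimal Turing degree \cite[Question 2.2]{KN}, and whether it can be described by domination. The latter question was recently answered by Zhao and Yu \cite[Theorem 3.1]{Z}.

We find exactly how short the lists can be. We also show that minimality can be added without making them any longer.

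\begin{df}
An \emph{order} is a computable, nondecreasing, unbounded function $h\colon\N\to\N\setminus\{0\}$. An \emph{$h$-trace} is a uniformly c.e.\ sequence $(T_n)_{n\in\N}$ with $|T_n|\le h(n)$ for all $n$. A set $B$ is \emph{$h$-jump traceable} if for each function $\psi$ partial computable in $B$ there is an $h$-trace such that $\psi(n)\in T_n$ whenever $\psi(n)$ is defined (see \cite{FNS,DGT}). For an order $h$ let
\[W_h(M)=\sum_{n\colon h(n)\le M}2^{-h(n)}.\]
\end{df}

\begin{thm}\label{main}
The following six properties of an order $h$ are equivalent.
\begin{enumerate}
\item $\liminf_{M\to\infty}W_h(M)/M=0$;
\item for each set $A$ there is an $h$-jump traceable set $B$ of minimal Turing degree such that $B'\ett A\oplus\ES'$;
\item some superhigh set of minimal Turing degree is $h$-jump traceable;
\item some superhigh set is $h$-jump traceable;
\item uncountably many sets are $h$-jump traceable;
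\item some $h$-jump traceable set is not low.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2) is Theorem \ref{upper}, and (6)$\Rightarrow$(1) is Theorem \ref{lower}. For (2)$\Rightarrow$(3) take $A=\ES''$. The implications (3)$\Rightarrow$(4)$\Rightarrow$(6) and (2)$\Rightarrow$(5)$\Rightarrow$(6) are immediate.
\end{proof}

\begin{cor}\label{log}
Let $h$ be an order. If $h(n)-\log_2 n\to\infty$, then there is a superhigh $h$-jump traceable set of minimal Turing degree. If $h(n)\le\log_2 n+O(1)$, then no $h$-jump traceable set is superhigh.
\end{cor}

\begin{proof}
In the first case there are $o(2^c)$ numbers $n$ with $h(n)=c$, so $W_h(M)=o(M)$. If $h(n)\le\log_2 n+k$ for all $n\ge1$, then for $M>k$,
\[W_h(M)\ge\sum_{1\le n\le 2^{M-k}}2^{-k}/n\ge 2^{-k}(M-k)\ln 2.\qedhere\]
\end{proof}

Property (1) also holds when $\limsup_n h(n)/n=\infty$, because $W_h(h(n)-1)\le n$. So an order can have it and still be far below $\log_2 n$ infinitely often.

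Property (2) strengthens two jump inversion theorems at once. Cooper \cite{C} (1973) inverted the jump by minimal degrees up to Turing equivalence. Mohrherr \cite{M84} (1984) inverted it up to truth-table equivalence, without minimality; hers is the construction analyzed in \cite{KN}. Superhighness in (3) cannot be strengthened to the property called JT-hardness in \cite{KN}, which no minimal degree has (Barmpalias \cite{B}).

As for (5), Nies \cite{N} built a perfect class of jump traceable sets. Hirschfeldt and Yu \cite[Section 3]{LB} reached the bound $n^{1+\varepsilon}$ and conjectured that only countably many sets remain at the bound $n$. (Their definition is worded for total functions, but their construction traces partial ones.) Theorem \ref{main} refutes that conjecture. In the opposite direction, a set that is $h$-jump traceable for \emph{all} orders $h$ is $K$-trivial, by Downey and Greenberg \cite{DG}. It is even computable from a c.e.\ set with the same property, by Diamondstone, Greenberg and Turetsky \cite{DGT}.

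{\it Notation.} Strings are binary, $\preceq$ is the prefix relation, and $\sigma\wedge\tau$ is the longest common prefix, or \emph{meet}. Let $(\Phi_e)_{e\in\N}$ list the Turing functionals, and let $X'=\{e\colon\Phi_e^X(e)\dn\}$. By $\Phi_e^\sigma(n)\dn$ we mean that $n<|\sigma|$ and the computation halts within $|\sigma|$ steps, querying only numbers below $|\sigma|$. Strings $\rho_0,\rho_1$ form an \emph{$e$-splitting pair} if $\Phi_e^{\rho_0}(n)\dn\ne\Phi_e^{\rho_1}(n)\dn$ for some $n$. We use the standard fact that $C\ltt B'$ whenever $C$ has a $B$-computable approximation with a computably bounded number of changes (see \cite{CS}).

\section{Superhighness and minimal degrees}

In this section we prove the existence half of Theorem \ref{main}.

\begin{thm}\label{upper}
Let $h$ be an order with $\liminf_M W_h(M)/M=0$. For each set $A$ there is an $h$-jump traceable set $B_A$ of minimal Turing degree such that $B_A'\ett A\oplus\ES'$. A single truth-table reduction computes $B_A'$ from $A\oplus\ES'$ for all $A$.
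\end{thm}

We approximate a perfect tree of strings $\tau_\alpha$, where $\alpha\in2^{<\omega}$, and let $B_A$ be the path chosen by $A$. Minimality comes from partial splitting trees, as in Sacks \cite{Sa}, built by approximation, as in Cooper \cite{C}.

Suppose a convergent computation or a splitting appears above one child of $\alpha$. The usual response is to move $\tau_\alpha$ to that side, which wastes every value traced on the other side. We only insist that $\alpha$ moves to \emph{one} of the two sides, and let a potential function decide which. The weights $2^{-a}$ in this function are those of Erd\H os and Selfridge \cite{ES} and of Spencer's tenure game \cite{Sp}. A second term in the potential accounts for the splittings.

\begin{proof}[Proof of Theorem \ref{upper}]
Let $K_i=2\cdot4^{2^{i+1}}$ and $M_{-1}=3$. Given $M_{i-1}$, search for a number $M_i$ such that $M_i\ge M_{i-1}+2(R_i+1)$, where
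\[R_i=\bigl\lceil K_i\bigl(1+(i+1)2^{M_{i-1}}W_h(M_i)\bigr)\bigr\rceil.\]
The search succeeds by the hypothesis on $h$. So these sequences are computable, and
\begin{equation}\label{room}
M_{i-1}\ge3+\sum_{j<i}2(R_j+1).
\end{equation}
Let $I_i=\{(e,n)\colon e\le i\text{ and }h(n)\le M_i\}$. Fix a computable injection $\la i,r,b\ra$ from triples to numbers such that $\la i,r,b\ra>i$.

\n{\it Trees and lists.} An \emph{$e$-tree} is a set of strings that is created containing only the empty string. It grows only by adding an $e$-splitting pair of extensions of one of its current leaves (maximal members). Thus any two incomparable members form an $e$-splitting pair. Trees created on different occasions count as different objects.

A string $\tau$ is \emph{beyond} a tree $S$ if it extends a leaf of $S$. It \emph{fits} $S$ if either it is beyond $S$, or its longest prefix in $S$ has two immediate successors in $S$ that both extend $\tau$. In the second case we call these the \emph{next pair} of $S$ above $\tau$. Each member of $S$ fits $S$. Moreover,
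\begin{equation}\label{beyond}
\text{if $S'\subseteq S$, and $\tau$ fits $S'$ and is beyond $S$, then $\tau$ is beyond $S'$,}
\end{equation}
since no member of $S$ properly extends $\tau$.

A \emph{list} is a finite partial function $\Gamma$ such that $\Gamma(e)$ is an $e$-tree for each $e\in\dom\Gamma$. Let $\Gamma\uh e$ be its restriction to the numbers below $e$. Let $\Gamma^{<e}$ be the intersection of the trees in $\Gamma\uh e$, or $2^{<\omega}$ if there are none.

At each stage, each \emph{node} $\alpha\in2^{<\omega}$ has an index $i_\alpha$, a string $\tau_\alpha$, a list $\Gamma_\alpha$ with domain contained in $[0,|\alpha|]$, a pair of strings $\sigma_{\alpha0},\sigma_{\alpha1}$, and a counter $a_\alpha(x)\in\N$ for each $x\in I_{i_\alpha}$. Let $\Gamma^-_\alpha$ be the list of the parent of $\alpha$. For the root, $\Gamma^-_\alpha$ and $\sigma_\alpha$ are empty. Let $f_\alpha$ be the least $e<|\alpha|$ at which $\Gamma_\alpha$ and $\Gamma^-_\alpha$ differ, or $|\alpha|$ if there is none. We maintain the following conditions.
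\begin{itemize}
\item[(a)] $\sigma_\alpha\preceq\tau_\alpha$. The strings $\sigma_{\alpha0},\sigma_{\alpha1}$ are incomparable extensions of $\tau_\alpha$, and belong to every tree of $\Gamma_\alpha$.
\item[(b)] $\tau_\alpha$ fits every tree of $\Gamma^-_\alpha$.
\item[(c)] If $f_\alpha<|\alpha|$, then $\Gamma_\alpha(f_\alpha)$ is undefined, $\Gamma^-_\alpha(f_\alpha)$ is defined, and $\tau_\alpha$ is beyond $\Gamma^-_\alpha(f_\alpha)$.
\item[(d)] In each list, every tree is contained in the preceding ones. Two lists with the same tree at $e$ agree below $e$.
\end{itemize}

Given $\tau_\alpha$ satisfying (b), the \emph{default choice} of list and pair is as follows. Obtain $\Gamma_\alpha$ from $\Gamma^-_\alpha$ by deleting the trees that $\tau_\alpha$ is beyond. By \eqref{beyond}, this leaves an initial segment of $\Gamma^-_\alpha$. Let $\sigma_{\alpha0},\sigma_{\alpha1}$ be the next pair above $\tau_\alpha$ of the last tree of $\Gamma_\alpha$. If $\Gamma_\alpha$ is empty, use $\tau_\alpha0,\tau_\alpha1$.

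To \emph{start $\alpha$ with index $i$}, set $i_\alpha=i$, $\tau_\alpha=\sigma_\alpha$, and
\[a_\alpha(e,n)=\max\{0,\,h(n)-M_{i-1}\}\qquad\text{for }(e,n)\in I_i.\]
Then make the default choice, and start each child $\alpha b$ with index $\la i,0,b\ra$. This recursion effectively assigns data to all nodes extending $\alpha$. A \emph{run} of $\alpha$ lasts from one start of $\alpha$ until the next, if there is one. We begin by starting the root with index $0$. Note that always $i_\alpha\ge|\alpha|$.

\n{\it Moves.} Call $x=(e,n)\in I_{i_\alpha}$ \emph{open} at $\alpha$ if $\Phi_e^{\tau_\alpha}(n)$ is undefined. It \emph{shows on side $b$} if it is open and $\Phi_e^{\tau_{\alpha b}}(n)\dn$. The node $\alpha$ \emph{requires attention} at stage $s$ if one of the following holds.
\begin{itemize}
\item[(J)] Some $x$ with $a_\alpha(x)=0$ shows on some side.
\item[(S)] For some $e\le|\alpha|$ outside $\dom\Gamma_\alpha$ and some side $b$, the set $\Gamma_\alpha^{<e}$ contains an $e$-splitting pair $\rho_0,\rho_1$ of extensions of $\tau_{\alpha b}$, of length at most $s$.
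\end{itemize}
Fix one instance of (J) or (S) as the \emph{reason}. For $d\in\{0,1\}$, the \emph{move to side $d$} consists of four steps.
\begin{enumerate}
\item For each $x$ that shows on side $1-d$ only and has a positive counter, decrease $a_\alpha(x)$ by one.
\item Replace $\tau_\alpha$ by $\tau_{\alpha d}$.
\item Make the default choice, unless the reason is (S) with $b=d$. In that case let $\sigma_{\alpha0},\sigma_{\alpha1}$ be $\rho_0,\rho_1$, and replace $\Gamma_\alpha$ by $\Gamma_\alpha\uh e$ followed by an $e$-tree. If $e=f_\alpha<|\alpha|$, this tree is $\Gamma^-_\alpha(e)$, to which we add $\rho_0,\rho_1$ above the leaf that $\tau_\alpha$ extends. Otherwise it is a new tree, consisting of the empty string and $\rho_0,\rho_1$.
\item If this is the $r$-th move of the current run of $\alpha$, where $r\ge1$, start each child $\alpha b'$ with index $\la i_\alpha,r,b'\ra$.
\end{enumerate}
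The \emph{potential} of $\alpha$ is $U_\alpha=K_{i_\alpha}V_\alpha-4^{q_\alpha}$, where
\[V_\alpha=\sum_{x\text{ open at }\alpha}2^{-a_\alpha(x)},\qquad q_\alpha=\sum_{e\in\dom\Gamma_\alpha}2^{|\alpha|-e}.\]

\n{\it Stage $s$.} Take the length-lexicographically least $\alpha$ with $|\alpha|\le s$ that requires attention, if there is one. Fix a reason. Of the two possible moves, carry out one that minimizes the resulting value of $U_\alpha$.

\n{\bf Claim 1.} {\it Conditions {\rm(a)--(d)} hold throughout.}

\smallskip\noindent When $\alpha$ is started, (b) holds because $\sigma_\alpha$ belongs to every tree of $\Gamma^-_\alpha$. Whenever (b) holds, the default choice yields (a) and (c).

Consider a move of $\alpha$, and let $f$ be the value of $f_\alpha$ before it. By (b) for the child, the new $\tau_\alpha$ fits the trees of $\Gamma^-_\alpha\uh f=\Gamma_\alpha\uh f$. By (b), (c) and \eqref{beyond}, the old $\tau_\alpha$ is beyond all other trees of $\Gamma^-_\alpha$, and hence so is the new one. So (b) holds after step (2), which settles the case of a default choice.

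Now suppose step (3) uses an $e$-splitting pair. Then $e\ge f$, for otherwise the same pair would show that the parent of $\alpha$ requires attention. Condition (a) holds by the choice of the pair. If a new tree is created, then $e>f$ or $e=f=|\alpha|$. So $f_\alpha$ does not change, and (c) persists. If $e=f<|\alpha|$, the new list is $\Gamma^-_\alpha\uh(e+1)$. The string $\tau_\alpha$ fits the enlarged tree, with next pair $\rho_0,\rho_1$, and is beyond the later trees of $\Gamma^-_\alpha$. So (b) and (c) hold for $\alpha$.

In this last case other nodes may share the enlarged tree. The leaf that received successors extends $\sigma_\alpha$, because $\sigma_\alpha$ is in the tree and is a prefix of $\tau_\alpha$. By (a), this leaf is not a prefix of any $\tau_\beta$ with $\beta\not\succeq\alpha$. So (b) and (c) are unaffected for such $\beta$, while the nodes $\beta\succ\alpha$ are started again.

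Finally, each new list is an initial segment of an earlier one, possibly followed by a new tree. A pair added to a tree lies in all trees that precede it in its list. This gives (d).

\n{\bf Claim 2.} {\it A run with index $i$ makes at most $R_i$ moves.}

\smallskip\noindent Since $|\alpha|\le i$, we have $1\le4^{q_\alpha}\le K_i/2$. During the run, $U_\alpha$ changes only when $\alpha$ moves. We compare the values before a move with their averages over the two possible moves.

If an open $x$ shows on neither side, its contribution to $V_\alpha$ stays the same. If it shows on some side, then moving to that side removes its contribution. The other move at most doubles the contribution, and does not increase it if $a_\alpha(x)=0$. Hence on average $V_\alpha$ does not increase, and it drops by at least $1/2$ if the reason is (J).

The term $-4^{q_\alpha}$ can rise by at most $K_i/2-1$. So in case (J), $U_\alpha$ drops on average by at least $1$. In case (S), one of the two moves increases $q_\alpha$. The average of the new values of $4^{q_\alpha}$ is then at least twice the old value, and again $U_\alpha$ drops on average by at least $1$.

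Thus each move actually made lowers $U_\alpha$ by at least $1$. At the start of the run $U_\alpha\le K_i(i+1)2^{M_{i-1}}W_h(M_i)$, and always $U_\alpha>-K_i$. This proves the claim.

\medskip
Distinct runs have distinct indices. By Claim 2 and recursion on $k$, we can compute a finite set containing the indices of all runs of nodes of length $k$. Hence the data of each node $\alpha$ reach a limit (the trees in its list may go on growing), and the number of changes of $\tau_\alpha$ is computably bounded in $\alpha$. For the final data, neither (J) nor (S) holds at any node, even with the final trees and no bound on lengths. Otherwise that node would require attention at almost all stages, and it or an earlier node would move infinitely often. Using the final strings, let
\[B_A=\bigcup_k\tau_{A\uh k}.\]

\n{\bf Claim 3.} {\it $B_A$ is $h$-jump traceable.}

\smallskip\noindent Fix $e$. For almost every $n$ there is a unique $i\ge e$ with $M_{i-1}<h(n)\le M_i$. The remaining finitely many inputs can be traced by singletons. For such $n$ and $i$, let $x=(e,n)$. At each stage enumerate into $T_n$
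\begin{itemize}
\item[(i)] the value $\Phi_e^{\tau_\gamma}(n)$, if defined, whenever $\gamma$ is the root or the parent of $\gamma$ has index less than $i$;
\item[(ii)] the value $\Phi_e^{\tau_{\alpha b}}(n)$, whenever $i_\alpha=i$, $a_\alpha(x)>0$, and $x$ shows on side $b$ of $\alpha$.
\end{itemize}
During a run of $\gamma$ the string $\tau_\gamma$ is only extended, so the run supplies at most one value. By Claim 2 and \eqref{room}, clause (i) contributes at most $1+\sum_{j<i}2(R_j+1)\le M_{i-1}-2$ values.

Clause (ii) concerns at most one run. Its moves divide it into periods. Within a period each side supplies at most one value, and once $x$ shows on a side it continues to do so. Suppose a period contributes, and ends with a move that leaves $x$ open. Then $x$ showed only on the abandoned side. So the period contributed one value, and $a_\alpha(x)$ decreased. This happens at most $h(n)-M_{i-1}$ times. Any other contributing period is the last one to contribute, and supplies at most two values. Altogether $|T_n|\le h(n)$.

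Suppose $\Phi_e^{B_A}(n)\dn$, and let $k$ be least such that $\Phi_e^{\tau_{A\uh k}}(n)\dn$. If $k=0$, or the final index $j$ of $\alpha=A\uh(k-1)$ is less than $i$, then (i) enumerates the value. Otherwise $x\in I_j$, and $x$ shows at $\alpha$. Since (J) fails, $a_\alpha(x)>0$. Hence $h(n)>M_{j-1}$, so $j=i$, and (ii) enumerates the value.

\n{\bf Claim 4.} {\it $B_A'\ett A\oplus\ES'$, and $B_A$ is not computable.}

\smallskip\noindent Given $(e,n)$, compute $k$ with $(e,n)\in I_k$. At all nodes longer than $k$ the counter of $(e,n)$ is $0$. Since (J) fails at these nodes,
\begin{equation}\label{force}
\Phi_e^{B_A}(n)\dn\ \leftrightarrow\ \Phi_e^{\tau_{A\uh(k+1)}}(n)\dn\qquad\text{for every }A.
\end{equation}
The set $\{(\alpha,e)\colon\Phi_e^{\tau_\alpha}(e)\dn\}$ has a computable approximation with a computably bounded number of changes, so it is truth-table reducible to $\ES'$. Thus \eqref{force} gives $B_A'\ltt A\oplus\ES'$, by a reduction that does not depend on $A$.

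Conversely, with oracle $B_A$, guess at stage $s$ that $A\uh k$ is the node $\alpha$ of length $k$ whose current string $\tau_\alpha$ is a prefix of $B_A$. If there is none, guess $0^k$. These guesses converge to $A\uh k$ with a computably bounded number of changes. So $A\ltt B_A'$, and of course $\ES'\ltt B_A'$.

If $B_A$ were computable, there would be $e$ such that $\Phi_e^X(0)\dn$ exactly when $X\ne B_A$. Take $k$ with $(e,0)\in I_k$, and a set $C\ne A$ that agrees with $A$ below $k+1$. Then $B_C\ne B_A$, which contradicts \eqref{force}.

\n{\bf Claim 5.} {\it If $\Phi_e^{B_A}$ is total, then it is computable or it computes $B_A$.}

\smallskip\noindent Let $\Gamma_k$ be the final list of $A\uh k$. Along with the claim, we show by induction on $e$ that $\Gamma_k\uh e$ is eventually constant in $k$. Suppose it is constant for $k\ge k_0$, where $k_0\ge e$, and let $S$ be the c.e.\ set $\Gamma_{k_0}^{<e}$. By (a), $S$ contains the pair of $A\uh k$ for every $k\ge k_0$. In particular it contains arbitrarily long prefixes of $B_A$.

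\smallskip\noindent{\it Case 1: $e\notin\dom\Gamma_k$ for some $k\ge k_0$.} Let $\tau=\tau_{A\uh(k+1)}$. Since (S) fails at $A\uh k$, the set $S$ contains no $e$-splitting pair of extensions of $\tau$. For $l>k$, the pair of $A\uh l$ would be such a pair if $e$ were in $\dom\Gamma_l$. So $e\notin\dom\Gamma_l$ for all $l\ge k$. If $\Phi_e^{B_A}$ is total, we compute its value at $n$ by searching for any $\rho\in S$ with $\rho\succeq\tau$ and $\Phi_e^\rho(n)\dn$.

\smallskip\noindent{\it Case 2: $e\in\dom\Gamma_k$ for all $k\ge k_0$.} By (c), the tree $\Gamma_k(e)$ is the same for all these $k$. It is c.e., and by (a) it contains arbitrarily long prefixes of $B_A$. Given a prefix of $B_A$ in this tree, wait for its two immediate successors. One of them is a prefix of $B_A$, and $\Phi_e^{B_A}$ tells us which, because they form an $e$-splitting pair. So $\Phi_e^{B_A}$, if total, computes $B_A$.

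\smallskip In both cases $\Gamma_k\uh(e+1)$ is eventually constant. This proves the claim. By Claims 4 and 5, $B_A$ has minimal degree.
\end{proof}

The uniformity of the reduction also settles \cite[Question 3.3]{KN}. For this application Mohrherr's construction would do equally well.

\begin{cor}
The superhigh sets do not form a $\Sigma^0_3$ class.
\end{cor}

\begin{proof}
A $\Sigma^0_3$ property of $Y$ is uniformly a $\Sigma^0_2$ property of $Y'$. So otherwise
\[\{A\colon B_A\text{ is superhigh}\}=\{A\colon\ES''\ltt A\oplus\ES'\}\]
would be a nonempty $\Sigma^0_2(\ES')$ class, and would include a nonempty $\Pi^0_1(\ES')$ class. By the Low Basis Theorem \cite{JS} relative to $\ES'$, it would have a member $A$ with $(A\oplus\ES')'\le_T\ES''$. This is impossible when $\ES''\le_T A\oplus\ES'$.
\end{proof}

\section{Small traces and lowness}

Next we show that the hypothesis of Theorem \ref{upper} is necessary, even for the existence of an $h$-jump traceable set that is not low.

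\begin{thm}\label{lower}
Let $h$ be an order with $\liminf_M W_h(M)/M>0$. Then every $h$-jump traceable set is low.
\end{thm}

The proof uses the box promotion method of Cholak, Downey and Greenberg \cite{CDG}. From \cite{DGT} we take the arrangement of boxes in a cube, and the passing of conflicts down an infinite sequence of levels. To reach the exact bound, we must make do with an arbitrarily small constant fraction of $2^c$ boxes of size $c$ for each cube. This is achieved in Lemma \ref{filter}.

A \emph{$c$-box} is a number $z$ with $h(z)=c$. We build a functional $\Psi$ by \emph{testing} strings on boxes: $\Psi^X(z)$ is the first string tested on $z$ that is a prefix of $X$, if there is one. A \emph{strategy} works with one $h$-trace $(T_z)$ and with its own computable set of boxes. Its aim is to make the class
\[P=\{X\colon\Psi^X(z)\in T_z\text{ for each of its boxes $z$ with }\Psi^X(z)\dn\}\]
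finite. Note that $P$ is a $\Pi^0_1(\ES')$ class.

We count a string as a member of $T_z$ only once it has also been tested on $z$. This does not change $P$. A test of $\rho$ on $z$ is \emph{answered} once $T_z$ contains a string comparable with $\rho$. If $\rho$ has an extension in $P$, every test of $\rho$ is eventually answered. A string $\sigma$ is a \emph{fork} if both $\sigma0$ and $\sigma1$ have extensions in $P$. The meet of two forks is a fork.

The \emph{height} of a set of strings is the largest size of a chain in it. To \emph{color} strings as they arrive, we give each the least number not already given to a comparable string. The following is a special case of a known property of first-fit colorings (see \cite{GL}).

\begin{fact}\label{color}
A set of height at most $H$ receives only colors less than $H$.
\end{fact}

\begin{proof}
Suppose color $k$ occurs. We build a chain with colors $k,k-1,\dots,0$. Given a chain with colors $k,\dots,j+1$, its longest member is comparable with some string of color $j$. That string is then comparable with the whole chain.
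\end{proof}

For a set $E$ of $t\ge1$ strings that is closed under meets, let $\partial E$ consist of the strings $\sigma b$, with $\sigma\in E$ and $b\in\{0,1\}$, that are not a prefix of any member of $E$. This is an antichain, and the meet of any two distinct members lies in $E$. It has $t+1$ members. Indeed, each of the other strings $\sigma b$ has a least extension in $E$, and this matches them bijectively with the $t-1$ members of $E$ other than the shortest.

\begin{lemma}\label{filter}
Let $1\le t\le c$. Uniformly in $c$ and $t$ there is a procedure, called a \emph{filter}, that receives strings, makes tests on $c$-boxes, and passes on some of the strings, with the following properties.
\begin{itemize}
\item[(a)] If the strings received by some stage have height at most $H$, where $H\ge c+2$, then those passed by that stage have height at most $H-1$.
\item[(b)] If at some stage exactly $y$ strings have been received but not passed, then the number of boxes used so far is at most
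\[(t+1)^22^{c+2-t}+2(t+1)(c+y).\]
\item[(c)] If only finitely many strings are received, and they include a set of $t$ forks closed under meets, then every fork received is eventually passed.
\end{itemize}
\end{lemma}

\begin{proof}
Let $m=c+2$ and $L=t2^{m-t}$. The filter colors the strings that it receives, and works in three phases.

\n{\it Preparation.} Let $E$ be a set of $t$ received strings that is closed under meets. An \emph{attempt} on $E$ takes a fresh box $z_\rho$ for each $\rho\in\partial E$, and tests all members of $\partial E\setminus\{\rho\}$ on $z_\rho$. It is \emph{complete} when all these tests are answered. Call $E$ \emph{eligible} if no member of $\partial E$ has an unanswered test from an earlier attempt of this filter.

At each stage, if at least $L$ attempts are complete, select $L$ of them and end the preparation. Otherwise begin one attempt on an eligible set, if there is one. The same set may be used repeatedly. Strings received before the preparation ends are called \emph{old}.

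\n{\it Patterns.} Treat the selected attempts in turn. For an attempt on $E$, choose $F\subseteq\{0,\dots,m-1\}$ of size $t$ that contains every color less than $m$ occurring in $E$. Give all boxes of the attempt the same \emph{pattern}
\[u\colon\{0,\dots,m-1\}\setminus F\to\{0,1\}.\]
We say that $u$ \emph{covers} the vectors $v\in\{0,1\}^m$ that extend it. The $2^{m-t}$ possible patterns partition $\{0,1\}^m$, so we can choose $u$ to cover at least the fraction $2^{t-m}$ of the vectors not yet covered. At the end, at most
\[2^m(1-2^{t-m})^L\le2^{m-t}\]
vectors remain uncovered. For each such $v$ take a fresh box, and give it the pattern $v$.

Finally, take one more fresh box $z^*$. Choose a length greater than that of every old string, and test all strings of this length on $z^*$.

\n{\it Main tests.} From now on do the following for each received string $\sigma$, old or not. Let $j$ be its color. On each box whose pattern $u$ is defined at $j$, test the string $\sigma^\frown(1-u(j))$. (For $j\ge m$ there are no such tests.) Pass $\sigma$ once all these tests are answered and, in case $\sigma$ is old, $T_{z^*}$ contains extensions of both $\sigma0$ and $\sigma1$.

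\n{\it Proof of} (b). Let $p$ be the number of old strings so far. By eligibility, no string has unanswered tests in two attempts at once. Each string tested in an attempt has the form $\sigma b$ with $\sigma$ old, so at most $2p$ attempts are incomplete at any time. When an attempt begins, fewer than $L$ earlier ones are complete. Hence at most $L+2p$ attempts have been begun, and the number of boxes used is at most
\[(t+1)(L+2p)+2^{m-t}+1\le(t+1)^22^{m-t}+2(t+1)p.\]
An old string that has been passed is the meet of two distinct members of $T_{z^*}$. This is an antichain of size at most $c$, so there are fewer than $c$ such meets. Thus $p\le c+y$.

\n{\it Proof of} (c). By the count just given, there are only finitely many attempts. Let $E$ be the given set of forks. Each member of $\partial E$ has an extension in $P$, so $E$ is eligible from some stage on. If the preparation never ended, there would therefore be infinitely many attempts. So it ends. For a fork $\sigma$, both $\sigma0$ and $\sigma1$ have extensions in $P$, and hence the conditions for passing $\sigma$ are eventually met.

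\n{\it Proof of} (a). Suppose a chain of $H$ strings has been passed, and let $X\in2^\N$ extend all of them. By the bound on the height, no other received string is a prefix of $X$. By Fact \ref{color}, each color less than $H$ occurs exactly once in the chain. For $j<m$, let $\sigma_j$ be its member of color $j$, and let $v(j)=X(|\sigma_j|)$. There is a box whose pattern $u$ is equal to $v$ or is a restriction of $v$. We choose such a box $z$ as follows.

If $v$ was left uncovered, let $z$ be its own box. Otherwise $v$ is covered by the pattern of a selected attempt, on a set $E$ say. Choose $\rho\in\partial E$ with $\rho\wedge X$ as long as possible, and let $z=z_\rho$. Since $\partial E$ is an antichain, no member of $\partial E\setminus\{\rho\}$ is a prefix of $X$.

No string in a main test on $z$ is a prefix of $X$ either, for it would have to be $\sigma_j{}^\frown(1-v(j))$ for some $j$. So no member of $T_z$ is a prefix of $X$. For $j\in\dom u$, let $\pi_j\in T_z$ answer the test of $\sigma_j{}^\frown(1-v(j))$. As $\pi_j$ is not a prefix of $X$, it extends the tested string, and so $\pi_j\wedge X=\sigma_j$. In particular the $\pi_j$ are distinct. If $v$ was left uncovered, this gives $|T_z|\ge m>c$, a contradiction.

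In the other case there are $m-t$ strings $\pi_j$. The set $T_z$ also contains the $t$ members of $\partial E\setminus\{\rho\}$, since these were the only strings tested on $z$ when the attempt became complete. Suppose $\pi_j$ is one of them. Then $\sigma_j\preceq\rho\wedge X$ by the choice of $\rho$. If $\sigma_j$ were a proper prefix of $\rho\wedge X$, then $\sigma_j=\pi_j\wedge\rho\in E$. This would give $j\in F$, whereas $j\in\dom u$. So $\sigma_j=\rho\wedge X$, which holds for at most one $j$. Hence
\[|T_z|\ge(m-t)+t-1=c+1,\]
again a contradiction.
\end{proof}

Several filters in a row lower the height further. They share the cost of the term $y$ in (b).

\begin{lemma}\label{level}
Let $1\le t\le c$, $D\ge1$ and $H\ge c+1+D$. Uniformly in these numbers there is a procedure that behaves as follows, as long as the strings it receives have height at most $H$. It uses at most
\[(t+1)^22^{c+2-t}D+5(t+1)cH\]
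$c$-boxes. It passes at most $cH$ strings, and these have height at most $H-D$. If it receives a set of $t$ forks closed under meets, then it eventually passes every fork it receives.
\end{lemma}

\begin{proof}
Color the received strings, and reserve one box for each of the $H$ colors. Test each string on the box for its color, and admit it when the test is answered. Strings of one color are incomparable, so at most $cH$ strings are admitted. All received forks are admitted.

Send the admitted strings through $D$ filters in succession, each with its own coloring, and pass the output of the last one. The filters draw fresh boxes from a common supply. The assertions about height and forks follow from (a) and (c) of Lemma \ref{filter}.

At any stage, the sets of strings received but not passed by the different filters are disjoint. So their sizes add up to at most $cH$. By (b), the number of boxes used is at most
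\[H+(t+1)^22^{c+2-t}D+2(t+1)(cD+cH).\]
Since $D\le H$, this is within the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Changing $h(0)$ to $1$ affects neither the hypothesis nor the class of $h$-jump traceable sets. So we may fix an integer $K\ge1$ such that $W_h(M)\ge4M/K$ for all $M$. Let $N_c$ be the number of $c$-boxes.

\n{\bf Claim 1.} {\it There are computable sequences of positive integers $c_0<c_1<\cdots$ and $d_0,d_1,\dots$ such that, with $H_i=2+\sum_{j<i}d_j$,
\[H_i\ge c_i+1,\qquad H_{i+1}\le18c_i^2d_i,\qquad N_{c_i}\ge2^{c_i}d_i/(2K).\]}

\noindent Let $w_c=N_c2^{-c}$, so that $W_h(M)=\sum_{c=1}^Mw_c$. Call $c\ge1$ \emph{good} if $w_c\ge1/K$ and $w_c\ge W_h(c)/(8c^2)$. The numbers $c\le M$ that are not good contribute at most
\[M/K+W_h(M)\sum_{c\ge1}\frac1{8c^2}\le W_h(M)/2\]
to $W_h(M)$. So the good ones contribute at least $2M/K$. Let $c_0<c_1<\cdots$ list the good numbers, and let $d_i=\lceil Kw_{c_i}\rceil$. Then $d_i\le2Kw_{c_i}$, which is the third inequality. Also $H_i\ge2+2(c_i-1)\ge c_i+1$, and
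\[H_{i+1}\le2+2KW_h(c_i)\le2+16c_i^2Kw_{c_i}\le18c_i^2d_i.\]
This proves the claim.

\medskip
List all $h$-traces effectively, and let strategy $e$ work with the $e$-th trace. For each $c$ give it $\lfloor2^{-e-1}N_c\rfloor$ of the $c$-boxes, so that different strategies have disjoint sets of boxes.

\n{\it Strategy $e$.} Compute $t\ge1$ such that $(t+1)^32^{2-t}\le2^{-e-3}/K$. Then compute $i_0$ such that all $c\ge c_{i_0}$ satisfy
\[c\ge t\qquad\text{and}\qquad5(t+1)(t+18)c^3\le2^{c-e-3}/K.\]
Let $E_0,E_1,\dots$ be an effective list of all $t$-element sets of strings, in which each set occurs infinitely often. For $i\ge i_0$, \emph{level $i$} is the procedure of Lemma \ref{level} with
\[c=c_i,\qquad H=H_{i+1}+t,\qquad D=d_i+t.\]
These parameters are allowed, since $H-D=H_i\ge c_i+1$. Level $i$ begins at stage $i$. It receives the members of $E_i$ and the strings passed by level $i+1$. At stage $s\ge i_0$ the levels $s,s-1,\dots,i_0$ act, in this order.

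\n{\bf Claim 2.} {\it The strings received by level $i$ have height at most $H_{i+1}+t$, and the level never runs out of boxes.}

\smallskip\noindent Argue by induction on stages, and within a stage by downward induction on $i$. Level $i+1$ has either not begun, or by Lemma \ref{level} has passed a set of height at most $H_{i+1}$. Adding $E_i$ raises the height by at most $t$. So Lemma \ref{level} applies to level $i$. Since $D\le(t+1)d_i$ and $H\le(t+18)c_i^2d_i$, the number of boxes it needs is at most
\[d_i\bigl((t+1)^32^{c_i+2-t}+5(t+1)(t+18)c_i^3\bigr)\le d_i2^{c_i-e-2}/K\le2^{-e-1}N_{c_i}.\]

\n{\bf Claim 3.} {\it The class $P$ of strategy $e$ is finite.}

\smallskip\noindent Otherwise there are infinitely many forks. The first $t$ of them in the length-lexicographic order form a set $E$ that is closed under meets. A level that receives all of $E$ passes all of $E$. Since $E=E_i$ for infinitely many $i$, every level receives all of $E$. Therefore every level passes every fork that it receives. Each fork belongs to some $E_i$ with $i\ge i_0$, so level $i_0$ passes all forks. But by Lemma \ref{level} it passes only finitely many strings. This proves the claim.

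\medskip
The strategies are uniform in $e$, so together they define one Turing functional $\Psi$. Let $B$ be $h$-jump traceable. Some $h$-trace traces $\Psi^B$, so $B$ belongs to the class $P$ of some strategy. As a member of a finite $\Pi^0_1(\ES')$ class, $B$ is computable from $\ES'$.

It remains to recall why $B'\le_T B\oplus\ES'$ (see \cite{N}). Trace the partial function that maps $n$ to the least $l$ with $\Phi_n^{B\uh l}(n)\dn$. Using $\ES'$ we find an upper bound for the $n$-th set of the trace, and then $B$ decides whether $n\in B'$. Hence $B'\le_T\ES'$.
\end{proof}

\end{document}
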